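# Non-simple blow-up and existence criteria at quantized singularities in Liouville equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equation $-\Delta v=\lambda V(x)|x|^{2N}e^v$ in the unit disc, with zero boundary values, as $\lambda\to0^+$. For every integer $N\ge1$ we determine the limits of potentials along which non-simple blow-up occurs at the origin. For $N\ge2$ the only condition is $\Delta\log V(0)=0$. Neither the gradient nor the Hessian has to vanish, and an explicit example disproves the vanishing theorems that assert the contrary. For a fixed potential we obtain necessary and sufficient higher-order conditions for blow-up, and an index criterion that requires no derivative to vanish.

## 1. Introduction

Liouville equations with singular sources describe conformal metrics with conical points, and vortices in gauge theories and planar flows. Their blow-up analysis is most delicate at a source of integer strength. We consider

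$$-\Delta v=\rho:=\lambda V(x)|x|^{2N}e^v\ \text{ in }B_1,\qquad v=0\ \text{ on }\partial B_1.\tag{1.1}$$

Here $N\ge1$ is an integer, $\lambda>0$, and $V$ is a *potential*: a positive function in $C^\infty(\overline B_1)$, normalized by $V(0)=1$. We identify $\mathbb R^2$ with $\mathbb C$ and put
$$n=N+1,\qquad \sigma=e^{2\pi i/n},\qquad \partial=\tfrac12(\partial_1-i\partial_2).$$

A *blow-up sequence* consists of solutions $v_k$, with parameters $\lambda_k\to0$ and potentials $V_k$, such that $\int\rho_k\le C$, $\max v_k\to\infty$, and $v_k$ is bounded on compact subsets of $\overline B_1\setminus\{0\}$. It is *simple* if
$$\max_{\overline B_1}\big(v_k+2n\log|x|+\log\lambda_k\big)$$
is bounded above, and *non-simple* if this quantity tends to $+\infty$. In the simple case the rescaled solutions approach one of the entire solutions classified in [19],
$$\log\frac{8n^2\tau}{(\tau+|y^n-\xi|^2)^2},\qquad \tau>0,\ \xi\in\mathbb C.\tag{1.2}$$
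In the non-simple case $n$ bubbles form at the vertices of a shrinking regular polygon [2, 15].

Several papers ask what non-simple blow-up forces on the potentials. Wei and Zhang state that $\nabla V_k(0)\to0$ in [20], and that $\Delta\log V_k(0)\to0$ in [21]. For $N\ge2$, D'Aprile, Wei and Zhang [6] state that
$$D^\mu V_k(0)\to0\quad\text{for }1\le|\mu|\le\max\{2^j+1:\ 2^{j+1}\le N\}.\tag{1.3}$$
In [8], for odd $N$, they construct non-simple sequences for which a derivative of order $(N+3)/2$ does not tend to zero. They conclude that (1.3) is sharp when $N-1$ is a power of two, and leave the optimal order open otherwise. Our first result settles the question for every $N$.

**Theorem 1.1.** *Let $V$ be a potential. There is a non-simple blow-up sequence with $V_k\to V$ in $C^2(\overline B_1)$ if and only if*
$$\Delta\log V(0)=0\quad(N\ge2),\qquad\qquad|\Delta\log V(0)|=4|\partial^2V(0)|\quad(N=1).\tag{1.4}$$
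*When (1.4) holds, the $V_k$ can be chosen to converge in $C^\infty(\overline B_1)$.*

**Remark 1.2.** The optimal order of vanishing is therefore zero. The gradient theorem of [20], Theorems 1.1 and 1.2 of [6], and (1.3), which is quoted as Theorem 1.5 in [8], are false. Proposition 2.1 gives a counterexample in closed form that is independent of the rest of this paper. (In [6, 20] the mass bound is printed without the weight $|x|^{2N}$. Read literally, it excludes all blow-up at the origin, so we read it as in [8].)

For $N\ge2$ the conclusion of [21] survives for (1.1). Its published proof passes through the gradient theorem, and ours does not.

We turn to a fixed potential, $V_k=V$. Non-simple blow-up was known here only for a special class of potentials [5]; see the discussion in [7, 8].

**Theorem 1.3.** *(i) Let $N\ge1$, and let $c_{ab}=\overline{c_{ba}}$ be arbitrary numbers, given for $a\not\equiv b\pmod n$. There is a fixed potential that admits a non-simple blow-up sequence and satisfies $\partial^a\bar\partial^b\log V(0)=c_{ab}$ for all such $a,b$.*

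*(ii) Let $N$ be odd and $V=\exp(|x|^n+\operatorname{Re}x^n+3|x|^{2n})$. Then blow-up sequences exist, and all of them are non-simple.*

The existence criteria involve the Kirchhoff–Routh function
$$\mathcal F_V(x_0,\dots,x_N)=\sum_l\log\big(V(x_l)|x_l|^{2N}\big)-2\sum_{l\ne m}\log|x_l-x_m|+2\sum_{l,m}\log|1-x_l\bar x_m|.$$
Call a polynomial $p=\sum b_jx^j$ *admissible* if $b_0=1$ and $b_n=0$, and set
$$\gamma(x)=\sum_{j\ne n}\frac{n\,b_j}{n-j}x^j,\qquad z=x\,\gamma(x)^{-1/n},\qquad h(z)=\log\frac{V(x)}{|p(x)|^2}.\tag{1.5}$$
Then $z$ is a holomorphic coordinate near $0$, with inverse $x(z)$. Put
$$\mathcal R(\zeta)=\tfrac1n\,\mathcal F_V\big(x(\zeta),x(\sigma\zeta),\dots,x(\sigma^N\zeta)\big)+\text{const},\qquad \mathcal R(0)=0.$$
This function is smooth. Below degree $2n$, its Taylor series is obtained from that of $h$ by keeping the monomials $z^a\bar z^b$ with $a\equiv b\pmod n$. In degree $2n$ the boundary adds a term, which equals $-2|\zeta|^{2n}$ if $p=1$; see (2.4). We call a homogeneous polynomial *definite* if it vanishes only at $0$.

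**Theorem 1.4.** *Let $V$ be a fixed potential and $p$ an admissible polynomial, with $h=O(|z|^d)$. Suppose that the first nonzero homogeneous term $H$ of $\mathcal R$ has degree $\ell<2d$, and that $\ell\le2n$.*

1. *If $\nabla H\neq0$ away from $0$, every blow-up sequence is simple. If $H$ is radial, the limit profile (1.2) has $\xi=0$.*
2. *If $H$ is definite, blow-up sequences exist.*
3. *Let $\ell<2n$. A simple blow-up sequence exists if and only if $H$ is definite. If $H$ changes sign, there is no blow-up sequence at all.*

The choice $p=1+\partial V(0)x$, $d=\ell=2$ gives the following.

**Corollary 1.5.** *If $N\ge2$ and $\Delta\log V(0)\ne0$, blow-up sequences exist, and all are simple with radial profile. If $N=1$, they exist and are simple when $|\Delta\log V(0)|>4|\partial^2V(0)|$, and none exists under the opposite strict inequality. No condition on $\nabla V(0)$ is needed.*

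**Remark 1.6.** For $N=1$ and $\nabla V(0)=0$, the corollary is the classification of [7]. For smooth potentials, Theorems 1.2 and 1.3 of [8] are cases of Theorem 1.4 with $p=1$, $d=i_0+1$, $\ell=2\min\{i_0,n\}$ and $H$ definite. Theorem 1.4 improves them in three ways.

- It imposes nothing on $\partial^jV(0)$ for $j\le N$. Indeed, take $p=\sum_{j\le N}\partial^jV(0)x^j/j!$ and $d\le n$. Then $h=O(|z|^d)$ just means $\Delta\log V=O(|x|^{d-2})$.
- It describes all blow-up sequences, not only the constructed one.
- It contains the converse. The inequality in [8, Theorem 1.3] is necessary for simple blow-up, and a Fourier mode of order $N+1$ in a degree below $2\min\{i_0,n\}$ prevents blow-up.

For existence alone, the hypothesis $h=O(|z|^d)$ can be dropped. In Section 4 we eliminate the shape variables from $\mathcal F_V$ near small regular polygons. This leaves a smooth function $\Phi_V(\zeta)$ of one complex variable, whose Taylor coefficients are determined recursively by those of $V$. In the setting of Theorem 1.4 its leading term is $H$.

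**Theorem 1.7.** *Suppose that $|\nabla\Phi_V(\zeta)|\ge c|\zeta|^M$ near $0$ for some $c,M>0$, and that the index of $\nabla\Phi_V$ at $0$ is different from $-N$. Then (1.1) has a solution $v_\lambda$ for every small $\lambda$, and $v_{\lambda_k}$ is a blow-up sequence whenever $\lambda_k\to0$.*

**Remark 1.8.** Suppose $2j\le N$ and prescribe the derivatives of $V$ at $0$ of order less than $2j$ arbitrarily. By Theorem 1.7 and Lemma 4.1, blow-up occurs for all values of $\Delta^jV(0)$ with at most one exception.

The index $-N$ must be excluded, because it is the index of the sign-changing $H$ in Theorem 1.4(3). We do not classify all fixed potentials. Outside Theorems 1.3 and 1.4, the case of index $-N$ and the case where the lower bound on $|\nabla\Phi_V|$ fails remain open.

The necessary conditions come from a Schwarzian-type expression whose $\bar\partial$-derivative is small and whose Taylor coefficients at the source satisfy an algebraic relation. For $N=1$ this amounts to a Pohozaev identity with a singular multiplier, as used in [7]. The coordinate (1.5) and the special role of the $(N+1)$-th complex derivative are adapted from the construction of simple bubbles in [9]. Existence is proved by degree theory.

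Section 2 contains the counterexample and some preliminaries. Section 3 derives a balance condition for arbitrary blow-up sequences. Section 4 constructs $\Phi_V$, and Section 5 computes a degree. The theorems are proved in Section 6, and two auxiliary lemmas are in Appendix A.

**NOTATION.** Constants $C,c$ do not depend on $k$, and we often omit the index $k$. We write $f^\sigma(x)=f(\sigma x)$ and call $f$ *invariant* if $f^\sigma=f$. The *invariant part* of $f$ is $\frac1n\sum_lf(\sigma^l\,\cdot)$. The Green function of $B_1$ is $\mathcal G$.

## 2. Exact solutions and a change of variable

**Proposition 2.1.** *Let $p$ be admissible, with no zeros in $\overline B_1$. Then there is a non-simple blow-up sequence with $V_k\to|p|^2$ in $C^\infty(\overline B_1)$.*

*Proof.* Put
$$\Theta_k=|x^n-k^{-1}\gamma|^2+k^{-3}|\gamma|^2>0.$$
For holomorphic $f,g$ one has $\Delta\log(|f|^2+|g|^2)=4|f'g-fg'|^2/(|f|^2+|g|^2)^2$. Since $n\gamma-x\gamma'=np$,
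$$2\Delta\log\Theta_k=8n^2k^{-3}|x|^{2N}|p|^2\,\Theta_k^{-2}.$$
Let $\phi_k$ be harmonic with boundary values $2\log\Theta_k$. Then (1.1) holds with
$$v_k=\phi_k-2\log\Theta_k,\qquad V_k=|p|^2e^{\phi_k(0)-\phi_k},\qquad\lambda_k=8n^2k^{-3}e^{-\phi_k(0)}.$$
As $\Theta_k\to|x|^{2n}$, we have $\phi_k\to0$ in $C^\infty(\overline B_1)$ and $v_k\to-4n\log|x|$ smoothly away from $0$. In particular $\int\rho_k=-\int_{\partial B_1}\partial_\nu v_k\to8\pi n$. At a zero $x_k\to0$ of $x^n-k^{-1}\gamma$,
$$v_k(x_k)+2n\log|x_k|+\log\lambda_k=\log(8n^2k)+o(1)\to+\infty.\qquad\square$$

For $p=1+\frac12x^j$ with $1\le j\le N$, this gives $\partial^jV_k(0)\to j!/2$.

The example reflects a covariance of the problem. For any admissible $p$, (1.5) gives $z^{-n-1}dz=x^{-n-1}p\,dx$. Hence, in a fixed disc $|z|<4r_0$, the function $u=v+\log\lambda+4n\log|x/z|$ satisfies
$$-\Delta_zu=\varrho:=|z|^{2N}e^{h+u},\tag{2.1}$$
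and $\varrho$ represents the same measure as $\rho$. Writing $x'=x(z')$, define
$$K(z,z')=2\log|1-x\bar x'|-2\log\Big|\frac{(x-x')\,zz'}{(z-z')\,xx'}\Big|=\operatorname{Re}\sum_{i,j\ge1}\big(k_{ij}z^iz'^j+k'_{ij}z^i\bar z'^j\big).$$
The series has this form because $K$ vanishes when $z=0$ or $z'=0$. The numbers $k'_{jj}$ are real. Put
$$\mathcal E(y)=2N\sum_l\log|y_l|-2\sum_{l\ne m}\log|y_l-y_m|,$$
so that $\mathcal E(\zeta y)=\mathcal E(y)$ for $\zeta\in\mathbb C\setminus\{0\}$. Using $|p\,dx/dz|=|x/z|^{n+1}$, direct substitution gives
$$\mathcal F_V(x_0,\dots,x_N)=\mathcal E(z_0,\dots,z_N)+\sum_lh(z_l)+\sum_{l,m}K(z_l,z_m),\tag{2.2}$$
$$\mathcal G(x,x')-\mathcal G(x,0)=-\frac1{2\pi}\log\Big|1-\frac{z'}z\Big|+\frac1{4\pi}K(z,z')+\frac1{2\pi}\log\Big|\frac{z'}{x'}\Big|.\tag{2.3}$$
In particular
$$\mathcal R(\zeta)=\frac1n\sum_lh(\sigma^l\zeta)+n\operatorname{Re}(k_{nn}\zeta^{2n})+nk'_{nn}|\zeta|^{2n}+O(|\zeta|^{3n}).\tag{2.4}$$

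We shall use two standard results.

**Proposition 2.2** ([1, 3, 11, 16, 17]). *Let $V_k\to V$ in $C^2$ and let $\lambda_k$ be bounded. Let $v_k$ solve (1.1), with $\int\rho_k\le C$, $\int_{|x|>1/2}\rho_k\le1$ and $\max v_k\to\infty$. Then, along a subsequence, $\lambda_k\to0$ and $\rho_k$ converges to a finite sum of point masses. Each mass is $8\pi$ at a point other than $0$, and $8\pi n$ at $0$. Away from these points $v_k$ converges in $C^2$ to the Green potential of the limit. If there are exactly $n$ points and none of them is $0$, they form a critical point of $\mathcal F_V$.*

**Proposition 2.3** ([10, 12]). *If $(x_0,\dots,x_N)$ is a nondegenerate critical point of $\mathcal F_V$, then (1.1) has solutions for all small $\lambda$ such that $\rho$ converges, as $\lambda\to0$, to the sum of the masses $8\pi$ at the points $x_l$.*

## 3. Analysis of the blow-up sequences

Let $v_k$ be a blow-up sequence, and consider one of the following situations.

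**(A)** The assumptions of Theorem 1.4 hold. Lowering $d$, we take $d=\lfloor\ell/2\rfloor+1$.

**(B)** $V_k\to V$ in $C^2$, $p_k=1+\partial V_k(0)x$, and $d=\ell=2$. Here $H$ is the quadratic part of $\mathcal R$ for the limit $V$, possibly zero:
$$H=\tfrac14\Delta\log V(0)|z|^2+\begin{cases}\operatorname{Re}\big(\partial^2V(0)z^2\big),&N=1,\\0,&N\ge2.\end{cases}\tag{3.1}$$

In both cases $2\le d\le n+1$ and $|\nabla h|\le C|z|^{d-1}$. With $d'=\min\{d,n\}$ we have $d+d'>\ell$.

The first lemma is essentially contained in [2, 15]. We recall the argument.

**Lemma 3.1.** *Along a subsequence there are $\delta=\delta_k\to0$ such that $U(y)=u(\delta y)+2n\log\delta$ and $\hat\varrho=-\Delta U$ have the following properties.*

*(a) $\hat\varrho$ converges weakly to the invariant measure whose image under $w=y^n$ is $8\pi n\,\nu$. Either the subsequence is simple, $U$ tends to (1.2), and*
$$d\nu=\frac{\tau\,dw}{\pi(\tau+|w-\xi|^2)^2},$$
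*or it is non-simple and $\nu$ is the unit mass at a point $\xi$ with $|\xi|=1$.*

*(b) $\hat\varrho\le C|y|^{2N}$ for $|y|\le\frac12$. For every $\varepsilon>0$, $\hat\varrho\le C_\varepsilon|y|^{-2n-2+\varepsilon}$ for $2\le|y|\le r_0/\delta$.*

*Proof.* The total mass tends to $8\pi n$, and Green's formula gives
$$\nabla u(z)=-\frac1{2\pi}\int_{B_{r_0}}\frac{z-z'}{|z-z'|^2}\,\varrho(z')\,dz'+O(1),\qquad|z|\le r_0.\tag{3.2}$$
Choose $\delta$ so that $\int_{B_\delta}\varrho=1$. By the small-mass estimate of [3], $U$ is locally bounded above in $B_1$.

By [3, 16] there are two possibilities. In the first, $U$ converges to an entire solution, which is (1.2) by [19]. In the second, $\hat\varrho$ concentrates with mass $8\pi$ at finitely many points $y_l$, with $\min|y_l|=1$. The Pohozaev identity and (3.2) then give
$$N/y_l=2\sum_{m\ne l}(y_l-y_m)^{-1}.$$
So for $P=\prod(y-y_l)$, the polynomial $yP''-NP'$ vanishes at every $y_l$, hence identically. Thus $P=y^n-\xi$.

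In both cases the limit carries all the mass. The small-mass estimate on annuli gives $\hat\varrho\le C|y|^{-2}$ for $|y|\ge2$. Hence $|\nabla U|\le C/|y|$ for $|y|\ge3$, by (3.2). The circular mean of $U$ satisfies
$$r\bar U'(r)=-\frac1{2\pi}\int_{B_r}\hat\varrho\le-4n+\varepsilon$$
for large $r$ and $k$. This proves (b). It also shows that the first alternative is simple, while the second is clearly non-simple. $\square$

Consequently,
$$\int_{B_{r_0}}|z|^s\varrho=O(\delta^s)\qquad\text{for }|s|<2n.\tag{3.3}$$
We may also pass to the limit in integrals of $\hat\varrho$ against homogeneous functions of degree $s$ that are continuous away from $0$. Moreover $\rho$ and $\nabla\rho$ are $O(\delta^{n+1})$ on compact subsets of $\overline B_1\setminus\{0\}$.

**Proposition 3.2.** *Write $H(z)=\mathcal H(z^n)$. In cases (A) and (B),*
$$\int\partial\mathcal H\,d\nu=0.\tag{3.4}$$

*Proof.* Define
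$$\omega=zu_z+2n,\qquad E=zu_{zz}-Nu_z-\tfrac12zu_z^2=\omega_z+\frac{n\omega}z-\frac{\omega^2}{2z}.$$
From (2.1) and $z\varrho_z=(N+zh_z+zu_z)\varrho$ we obtain
$$\bar\partial\omega=-\tfrac14z\varrho,\qquad\bar\partial E=-\tfrac14zh_z\varrho.\tag{3.5}$$
Write $I(f)=\frac1{2\pi i}\oint_{|z|=r_0}f\,dz$. Area integrals in $z$ are taken over $B_{r_0}$.

*Step 1: the outer circle.* Put
$$\mu_0=\int\varrho-8\pi n,\qquad\mu_j=\int z^j\varrho\quad(j\ge1),\qquad A=\sum_{j=0}^n|\mu_j|+\delta^{n+1}.$$
Then $A\to0$. We have $\omega=z\partial_z(v+4n\log|x|)$ and $v+4n\log|x|=\int_{B_1}\mathcal G(x,\cdot)\rho-8\pi n\,\mathcal G(x,0)$. Expand (2.3) in $z'$ up to order $n$ and use (3.3). In $C^1$ near $|z|=r_0$ this gives
$$\omega=\mu_0\,z\partial_z\mathcal G(x,0)+\sum_{j=1}^n\Big[-\frac{\mu_j}{4\pi z^j}+\frac1{8\pi}\sum_{i\ge1}i\,(k_{ij}\mu_j+k'_{ij}\bar\mu_j)z^i\Big]+O(\delta^{n+1}).\tag{3.6}$$
So $\omega$ and $E$ are $O(A)$ there. Integration by parts on the circle gives, for each fixed integer $j$,
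$$I(z^jE)=(n-j)\,I(z^{j-1}\omega)+O(A^2+\delta^{n+1}).\tag{3.7}$$
For $0\le j\le N$, Stokes' theorem, (3.5) and $\omega(0)=2n$ give
$$I(z^jE)=-\frac1{4\pi}\int z^{j+1}h_z\varrho=O(\delta^d),\qquad I(z^{j-1}\omega)=-\frac{\mu_j}{4\pi}.$$
Thus $\mu_j=O(\delta^d+A^2)$ for $j\le N$, while $\mu_n=O(\delta^n)$. Since $A\to0$,
$$A=O(\delta^{d'}),\qquad\mu_j=O(\delta^d)\quad(0\le j\le N).\tag{3.8}$$

*Step 2: the relation at the source.* Let $e_j=\partial^jE(0)/j!$ and $f_j=\partial^{j+1}u(0)/j!$. By the definition of $E$,
$$e_j=(j-N)f_j-\frac12\sum_{a+b=j-1}f_af_b.\tag{3.9}$$
On the other hand, Stokes' theorem on the punctured disc gives, for $0\le j\le N$,
$$e_j=\frac1{4\pi}\int z^{-j}h_z\varrho+I(z^{-j-1}E)=O(\delta^{d-1-j}).$$
Induction in (3.9) yields $f_j=O(\delta^{d-1-j})$ for $j<N$. For $j=N$ the linear term in (3.9) disappears, so $e_N=O(\delta^{2d-n})$. As $\ell<2d$,
$$\frac1{4\pi}\int z^{-N}h_z\varrho+I(z^{-n}E)=o(\delta^{\ell-n}).\tag{3.10}$$
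If $\ell<2n$, then $d\le n$ and $I(z^{-n}E)=O(\delta^d)=o(\delta^{\ell-n})$. If $\ell=2n$, then $d=n+1$ and $\mu_n=8\pi n\delta^n(\xi+o(1))$. In that case (3.6)–(3.8) give
$$I(z^{-n}E)=2n^3\delta^n\big(k_{nn}\xi+k'_{nn}\bar\xi\big)+o(\delta^n).\tag{3.11}$$

*Step 3: almost invariance.* This step is needed only in case (A). Let $a\not\equiv b\pmod n$, with $d\le m:=a+b<\ell$, and put $\psi=y^{-N}\partial(y^a\bar y^b)$. We claim that for every $\varepsilon>0$
$$\int_{|y|<r_0/\delta}\psi\,\hat\varrho=O(\delta^{d'-\varepsilon}).\tag{3.12}$$
Since $\psi^\sigma=\sigma^{a-b}\psi$, it suffices to bound $\int\psi(\hat\varrho-\hat\varrho^\sigma)$. Let $\Xi=U-U^\sigma$. Fix a large $R$, and let $\mathcal A=\{(3R)^{-1}<|y|<3R\}$.

By the Cauchy–Pompeiu formula and (3.5), $\hat E(y)=\delta E(\delta y)$ is the Cauchy transform of a measure of total variation $O(\delta^d)$, plus a term that is $O(\delta A)$ on $\mathcal A$. Hence $\|\hat E\|_{L^{3/2}(\mathcal A)}=O(\delta^d)$. The function $\Psi=\exp(-\frac12(U-\min_{\overline{\mathcal A}}U))\le1$ satisfies
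$$y\Psi_{yy}-N\Psi_y=-\tfrac12\hat E\Psi.$$
Lemma A.1 therefore gives $|\Psi-\Psi^\sigma|\le C\delta^d$ on $\mathcal A$.

By (3.2), $U-\min_{\overline{\mathcal A}}U$ differs on $\mathcal A$ by a bounded function from the logarithmic potential of $\hat\varrho|_{B_{6R}}$. Thus $\Psi\ge c$ on the circles $|y|=R^{\pm1}$. Small discs carry mass at most $8\pi+o(1)$. So the exponential inequality of [3] shows that $\Psi^{-s}$ is bounded in $L^1(\mathcal A)$ for each $s\in(0,1)$. Since $|\Xi|\le C_s|\Psi-\Psi^\sigma|^s\min\{\Psi,\Psi^\sigma\}^{-s}$, we get
$$\|\Xi\|_{L^1(\mathcal A)}=O(\delta^{d-\varepsilon}),\qquad\Xi=O(\delta^d)\ \text{ on }|y|=R^{\pm1}.\tag{3.13}$$

Now let $\Omega=\{|y|<1/R\}\cup\{R<|y|<r_0/\delta\}$. On the outer circle $\Xi=O(A)$, because $\partial_\theta u=-2\operatorname{Im}\omega$. Hence $\Xi=O(\delta^{d'})$ on $\partial\Omega$. In $\Omega$,
$$-\Delta\Xi=\hat\varrho-\hat\varrho^\sigma=c(y)\big(\Xi+O(\delta^{d'}|y|^{d'})\big),\qquad0\le c(y)\le\hat\varrho+\hat\varrho^\sigma.$$
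By Lemma 3.1(b), for large $R$ the functions $2-R^2|y|^2$ and $2-(R/|y|)^{1/2}$ are positive strict supersolutions of $-\Delta-c(y)$ on the two components of $\Omega$. Multiplied by $C\delta^{d'}$, they dominate the source term and the boundary values. Hence $\Xi=O(\delta^{d'})$ in $\Omega$, and
$$|\hat\varrho-\hat\varrho^\sigma|\le C\delta^{d'}(1+|y|^{d'})(\hat\varrho+\hat\varrho^\sigma)\quad\text{in }\Omega.\tag{3.14}$$

Take $\chi\in C_c^\infty(\mathcal A)$ equal to $1$ for $1/R\le|y|\le R$. The integral
$$\int\chi\psi(\hat\varrho-\hat\varrho^\sigma)=-\int\Xi\,\Delta(\chi\psi)$$
is controlled by (3.13). The integral against $(1-\chi)\psi$ is controlled by (3.14) and (3.3), because $\psi$ has degree $m-n>-2n$ and $m-n+d'<2n$. This proves (3.12).

*Step 4: conclusion.* Insert the Taylor expansion of $h$ of order $\ell$ into (3.10).

- The remainder contributes $o(\delta^{\ell-n})$. In case (B) this follows from the equicontinuity of $D^2h_k$.
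- There are no invariant monomials of degree less than $\ell$.
- A non-invariant monomial of degree $m<\ell$ contributes $O(\delta^{m-n+d'-\varepsilon})=o(\delta^{\ell-n})$, by (3.12) and $d+d'>\ell$.
- Non-invariant monomials of degree $\ell$ contribute $o(\delta^{\ell-n})$, since the limit measure is invariant.
- The invariant part of degree $\ell$, whose limit we write as $\mathcal H_0(z^n)$, contributes $2n^2\delta^{\ell-n}\big(\int\partial\mathcal H_0\,d\nu+o(1)\big)$.

If $\ell<2n$, then $\mathcal H=\mathcal H_0$ and (3.4) follows. If $\ell=2n$, then $\partial(\mathcal H-\mathcal H_0)=n(k_{nn}w+k'_{nn}\bar w)$ by (2.4). Since $\int w\,d\nu=\xi$, the term (3.11) supplies exactly this part of (3.4). $\square$

## 4. The finite-dimensional reduction

Let $y^0=(\sigma^l)_{l=0}^N$, and define
$$S=\Big\{y\in\mathbb C^n:\ \sum_l|y_l|^2=n,\ \ \sum_l\sigma^{-l}y_l\in(0,\infty)\Big\}.$$
This is a manifold through $y^0$, transversal to $\mathbb Cy^0$. We have $\partial_l\mathcal E=N/y_l-2\sum_{m\ne l}(y_l-y_m)^{-1}$, so $y^0$ is a critical point of $\mathcal E$. With the power sums $s_j=\sum_ly_l^j$,
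$$\sum_ly_l^{j+1}\partial_l\mathcal E=(j-n)s_j-\sum_{a=1}^{j-1}s_as_{j-a},\qquad j\ge1.\tag{4.1}$$
Differentiate (4.1) at $y^0$. A vector in the kernel of the Hessian of $\mathcal E$ must satisfy $ds_1=\dots=ds_N=0$, so the kernel is $\mathbb Cy^0$. Thus $y^0$ is a nondegenerate critical point of $\mathcal E|_S$.

The function $Q=\mathcal F_V-\mathcal E$ is smooth near $0\in\mathbb C^n$, and $\mathcal F_V(\zeta y)=\mathcal E(y)+Q(\zeta y)$. By the implicit function theorem, for $|\zeta|<r_1$ the right-hand side has a unique critical point $y(\zeta)\in S$ near $y^0$. It is smooth in $\zeta$, and $y(0)=y^0$. The radius $r_1$ depends only on $N$ and on a bound for $\|\log V\|_{C^3}$. Define
$$X(\zeta)=\zeta y(\zeta),\qquad\Phi_V(\zeta)=\tfrac1n\big[\mathcal E(y(\zeta))-\mathcal E(y^0)+Q(X(\zeta))\big].$$
By uniqueness, $y(\sigma\zeta)_l=\sigma^{-1}y(\zeta)_{l+1}$, with indices modulo $n$. Hence $\Phi_V$ is invariant.

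**Lemma 4.1.** *After decreasing $r_1$, the following hold.*

*(a) $|\nabla\mathcal F_V(X(\zeta))|\le C|\nabla\Phi_V(\zeta)|$. For $0<r<r_1$, every critical point of $\mathcal F_V$ with $\sum|x_l|^2=nr^2$ is a permutation of some $X(\zeta)$ with $|\zeta|=r$ and $\nabla\Phi_V(\zeta)=0$.*

*(b) Adding a smooth $f=O(|x|^m)$, $m\ge1$, to $\log V$ changes $\Phi_V$ by the invariant part of $f$, plus $O(|\zeta|^{m+1})$. Adding $a|x|^2$ changes it by exactly $a|\zeta|^2$.*

*(c) If $V$ is invariant, then $\Phi_V=\log V+2\log(1-|\zeta|^{2n})$.*

*(d) In cases (A) and (B) of Section 3, $\Phi_V=H+O(|\zeta|^{\ell+1})$.*

*Proof.* (a) At $X(\zeta)$, the differential of $\mathcal F_V$ vanishes on $\zeta\,T_yS$ and is given by $n\nabla\Phi_V$ on $\mathbb Cy$. These two spaces are uniformly transversal, which proves the inequality.

If $x$ is critical, then $y=x/r$ satisfies $\nabla\mathcal E(y)=O(r)$. By (4.1), $s_1,\dots,s_N$ are $O(r)$. So the $y_l$ are the roots of a polynomial $t^n-\xi+O(r)$, and $|\xi|=1+o(1)$. After a permutation, $x=\zeta y'$ with $y'\in S$ near $y^0$, and then $y'=y(\zeta)$.

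(b) Since $y(\zeta)$ is critical, $\frac d{dt}\Phi_{Ve^{tf}}=\frac1n\sum_lf(\zeta y_l(\zeta))$. Now use $y(\zeta)=y^0+O(|\zeta|)$ and $\sum|y_l|^2=n$.

(c) Symmetry and uniqueness give $y(\zeta)_{l+1}=\sigma y(\zeta)_l$. Hence $y(\zeta)=y^0$, and the formula follows.

(d) The last sum in (2.2) is a quadratic form in the power sums of the $z_l$. The first $N$ of these vanish on a regular polygon. So at $X'=(x(\sigma^l\zeta'))_l$,
$$\nabla\mathcal F_V=O(|\zeta'|^{d-1}+|\zeta'|^n)=O(|\zeta'|^{d-1}).$$
Write $X'=\zeta y$, with $y\in S$ near $y^0$ and $\zeta=\zeta'+O(|\zeta'|^2)$. Nondegeneracy gives $y-y(\zeta)=O(|\zeta|^d)$. Therefore $\Phi_V(\zeta)=\mathcal R(\zeta')+O(|\zeta|^{2d})$, and $2d>\ell$. $\square$

## 5. The nonlinear problem: a degree argument

For a potential $W$, a number $\lambda>0$ and a small $r>0$, put $\rho=\lambda W|x|^{2N}e^v$ and
$$\mathcal O_r=\Big\{v\in C(\overline B_1):\ \Big|\int\rho-8\pi n\Big|<1,\ \ \int|x|^2\rho<8\pi nr^2\Big\}.$$
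By Proposition 2.2, for fixed $\lambda$ the solutions in $\overline{\mathcal O}_r$ form a compact set, uniformly along a continuous path of potentials. If none lies on $\partial\mathcal O_r$, the Leray–Schauder degree of $v-(-\Delta)^{-1}\rho$ in $\mathcal O_r$ is defined.

**Proposition 5.1.** *Under the assumptions of Theorem 1.7, for each small $r$ this degree is defined and nonzero for $W=V$ and all sufficiently small $\lambda$.*

*Proof.* We first note a continuation principle. Let $W_t$, $0\le t\le1$, be a path of potentials, continuous in $C^3$. Suppose that no $\mathcal F_{W_t}$ has a critical point on the sphere $\sum|x_l|^2=nr^2$. Then for small $\lambda$ no solution lies on $\partial\mathcal O_r$, so the degree is independent of $t$.

Indeed, along a sequence of such solutions with $\lambda\to0$, the mass tends to $8\pi n$ by Proposition 2.2. Hence $\int|x|^2\rho=8\pi nr^2$ eventually. The limit then consists of $n$ nonzero points, which form a critical point on the sphere.

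The principle also holds in the subspace of functions fixed by a rotation that fixes every $W_t$. There, only configurations preserved by the rotation have to be excluded.

*Step 1: deformation to an invariant potential.* We may assume that $M$ is an integer. Set
$$\log W_t=(1-t)\log V+\sum_{m=1}^{M+1}P_{m,t},$$
where $P_{m,t}$ is an invariant homogeneous polynomial of degree $m$. By Lemma 4.1(b), the $P_{m,t}$ can be chosen successively so that the Taylor polynomial of $\Phi_{W_t}$ of degree $M+1$ does not depend on $t$. They are continuous in $t$ and vanish at $t=0$.

Then $\nabla\Phi_{W_t}=\nabla\Phi_V+O(|\zeta|^{M+1})$ does not vanish on small circles. By Lemma 4.1(a) we may replace $V$ by the invariant potential $W_1$.

*Step 2: an additional symmetry.* Fix a radial cut-off $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For invariant $f$ with $f(0)=0$, define
$$\log W[f]=f-2\chi\log(1-|x|^{2n}).$$
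By Lemma 4.1(c), $\Phi_{W[f]}=f$ near $0$. Write $W_1=W[f]$. Take $r$ so small that Lemma 4.1 applies to every $W[g]$ with $\|g\|_{C^3}\le\|f\|_{C^3}+1$.

By invariance, the index of $\nabla f$ at $0$ has the form $1-n\kappa$ with $\kappa\in\mathbb Z$. An isolated critical point in the plane has index at most $1$, so $\kappa\ge0$. By assumption $\kappa\ne1$.

Let $f_t$ be the path given by Lemma A.2, and choose $s_0\in(0,1)$ with $\|s_0f_t\|_{C^3}\le1$ for all $t$. Follow $W[sf]$ from $s=1$ to $s=s_0$, and then follow $W[s_0f_t]$. The degree is unchanged, and we reach a potential $W$ fixed by the rotation of order $nq$, for some prime $q$.

*Step 3: the degree modulo $q$.* We use the following classical congruence; see [13, 14]. If a compact perturbation of the identity and its domain are equivariant under a linear isometric action of $\mathbb Z_{q^a}$, then its degree is congruent modulo $q$ to the degree of its restriction to the fixed subspace.

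Let $C_a$ be the space of continuous functions fixed by the rotation of order $q^a$. Take the least $a$ for which $q^a$ does not divide $n$. Then $q^a$ divides $nq$, so $W\in C_a$. No set of $n$ nonzero points is preserved by this rotation. Hence in $C_a$ we may deform $W$ to $1$ through $W^{1-t}$.

For $W=1$ the radial solutions are
$$v=2\log\frac{1+\tau}{\tau+|x|^{2n}},\qquad\lambda=\frac{8n^2\tau}{(1+\tau)^2}.$$
For small $\lambda$ exactly one of them, $v_*$, belongs to $\overline{\mathcal O}_r$. It has $\tau<1$ and lies in $\mathcal O_r$. The regular radial solution of the linearized equation is $(\tau-|x|^{2n})/(\tau+|x|^{2n})$, which does not vanish on $\partial B_1$. Since high Fourier modes are coercive, $v_*$ is nondegenerate in $C_b$ for large $b$.

By compactness, solutions in $C_b\cap\overline{\mathcal O}_r$ converge to the radial solution $v_*$ as $b\to\infty$. Thus $v_*$ is the only one for large $b$, and the degree in $C_b$ is $\pm1$. (A full classification for $W=1$ is given in [4].) Two applications of the congruence show that the original degree is $\pm1$ modulo $q$. $\square$

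## 6. Proof of Theorems 1.1, 1.3, 1.4, 1.7

We begin with a diagonal argument. Suppose that the potentials $V_k$ converge in $C^2$, and that $\mathcal F_{V_k}$ has a nondegenerate critical point $X^k=(x^k_l)\to0$. By Propositions 2.3 and 2.2, we can choose $\lambda_k<1/k$ and a solution $v_k$ such that
$$\int\rho_k\le8\pi n+1,\qquad\max|x|^2\rho_k\ge k,$$
$$v_k\le8\pi\sum_l\mathcal G(\cdot,x_l^k)+1\quad\text{for }|x|\ge2\max_l|x^k_l|.$$
These solutions form a non-simple blow-up sequence.

Also, any critical point of $\mathcal F_V$ can be made nondegenerate. Add to $\log V$ a function equal to $\varepsilon|x-x_l|^2$ near each $x_l$. This adds $2\varepsilon\,\mathrm{Id}$ to the Hessian, which is then invertible for all small $\varepsilon>0$.

### 6.1. Proof of Theorem 1.1

Condition (1.4) says that the quadratic form $H$ in (3.1) is degenerate.

If a non-simple sequence exists, Proposition 3.2 gives $\partial\mathcal H(\xi)=0$ with $\xi\ne0$. So $H$ has a nonzero critical point and is degenerate.

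Conversely, let $H$ be degenerate. Suppose that $H\ge0$; if $H\le0$, use maxima instead of minima below. Let $\zeta_k$ minimize $\Phi_V$ on $|\zeta|=1/k$. Since $H$ vanishes on a line, Lemma 4.1(d) gives $H(\zeta_k)=O(k^{-3})$. Hence $\zeta_k\cdot\nabla\Phi_V(\zeta_k)=O(k^{-3})$. The tangential derivative vanishes, so
$$\nabla\Phi_V(\zeta_k)=-2a_k\zeta_k,\qquad a_k=O(1/k).$$
By Lemma 4.1(a) and (b), $X(\zeta_k)$ is a critical point of the Kirchhoff–Routh function of $Ve^{a_k|x|^2}$. Make it nondegenerate by a perturbation of $C^k$-norm at most $1/k$, supported away from $0$. The diagonal argument completes the proof. $\square$

### 6.2. Proof of Theorem 1.7

By Proposition 5.1 there are solutions $v_\lambda\in\mathcal O_{r(\lambda)}$ for all small $\lambda$, where $r(\lambda)\to0$ sufficiently slowly. By Proposition 2.2, they blow up at the origin and nowhere else. $\square$

### 6.3. Proof of Theorem 1.4

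(1) If $\nabla H\ne0$ away from $0$, then (3.4) excludes non-simple subsequences. Put $s=\ell/n$. If $H$ is radial, then $\mathcal H=\alpha|w|^s$ with $\alpha\ne0$. For $\xi\ne0$, reflection across the line orthogonal to $\xi$ gives
$$\int|w|^{s-2}(w\cdot\xi)\,d\nu>0,$$
which contradicts (3.4). So $\xi=0$.

(2) If $H$ is definite, Lemma 4.1(d) shows that $|\nabla\Phi_V|\ge c|\zeta|^{\ell-1}$ and that the index is $1$. Apply Theorem 1.7.

(3) If $H$ is definite, (1) and (2) give a simple sequence. Suppose that it is not. Since $\ell<2n$, after a rotation
$$\mathcal H=\alpha|w|^s+\beta|w|^{s-1}w_1,\qquad\beta\ge|\alpha|,\quad\beta>0,\quad1\le s<2.$$
With $t=w_1/|w|$,
$$|w|^{1-s}\,\partial_{w_1}\mathcal H=\alpha st+\beta\big(1+(s-1)t^2\big)\ge\beta(1-|t|)\big(1-(s-1)|t|\big)+(\beta-|\alpha|)s|t|.$$
The right-hand side is positive almost everywhere, so (3.4) excludes simple blow-up. If $H$ changes sign, then $\beta>|\alpha|$ and it is positive everywhere. This excludes non-simple blow-up as well. $\square$

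### 6.4. Proof of Theorem 1.3

(i) Prescribe the non-invariant Taylor coefficients of $\log V$ as required. By Lemma 4.1(b), the invariant coefficients can be chosen degree by degree so that the Taylor series of $\Phi_V$ vanishes. Borel's lemma gives a potential $V_0$ with this series.

Put $\zeta_k=4^{-k}$ and $(x_l^k)=X(\zeta_k)$. By Lemma 4.1(a), the components $g^k_l$ of $\nabla\mathcal F_{V_0}(X(\zeta_k))$ are $O(\zeta_k^m)$ for every $m$. Let $\chi\in C_c^\infty(B_{1/(4n)})$ equal $1$ near $0$, and set
$$\log V=\log V_0+\sum_{k\ge k_0}\sum_l\chi\Big(\frac{x-x^k_l}{\zeta_k}\Big)\Big(-g_l^k\cdot(x-x_l^k)+\varepsilon_k|x-x_l^k|^2\Big),$$
where $0<\varepsilon_k<e^{-1/\zeta_k}$. For large $k_0$ the supports are disjoint, and the sum is smooth and flat at $0$. Each $X(\zeta_k)$ is a critical point of $\mathcal F_V$, nondegenerate for a suitable $\varepsilon_k$. Apply the diagonal argument with $V_k=V$.

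(ii) Here $n$ is even, so $V$ is smooth. Take $p=1$ and $d=\ell=n$. Then $H=|z|^n+\operatorname{Re}z^n$ is not definite, and Theorem 1.4(3) excludes simple subsequences. By Lemma 4.1(c),
$$\zeta\cdot\nabla\Phi_V=nH(\zeta)+2n|\zeta|^{2n}+O(|\zeta|^{4n})\ge n|\zeta|^{2n}$$
near $0$. So the index is $1$, and Theorem 1.7 gives existence. $\square$

## Appendix A

**Lemma A.1.** *Let $\mathcal A=\{R_1<|y|<R_2\}$ with $R_1>0$. For every real $\Psi\in W^{2,3/2}(\mathcal A)$,*
$$\|\Psi-\Psi^\sigma\|_{L^\infty(\mathcal A)}\le C\,\|y\Psi_{yy}-N\Psi_y\|_{L^{3/2}(\mathcal A)}.$$

*Proof.* Write $L\Psi=y\Psi_{yy}-N\Psi_y$. Since $\Psi$ is real, each of its third derivatives is a combination of first derivatives of $\Psi_{yy}$ and of its conjugate. Apply Nečas' inequality [18],
$$\|f\|_{L^{3/2}}\le C\big(\|f\|_{W^{-1,3/2}}+\|\nabla f\|_{W^{-1,3/2}}\big),$$
to the second derivatives of $\Psi$. This gives
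$$\|\Psi\|_{W^{2,3/2}}\le C\big(\|L\Psi\|_{L^{3/2}}+\|\Psi\|_{W^{1,3/2}}\big).$$
By Rellich's theorem, the $W^{2,3/2}$-distance from $\Psi$ to $\ker L$ is at most $C\|L\Psi\|_{L^{3/2}}$.

In the local variable $w=y^n$, the equation $L\Psi=0$ reads $\Psi_{ww}=0$. Its real solutions are spanned by $1$, $\operatorname{Re}y^n$, $\operatorname{Im}y^n$ and $|y|^{2n}$, all of which are invariant. Finally, $W^{2,3/2}\subset L^\infty$. $\square$

**Lemma A.2.** *Let $f$ be smooth and invariant, with $f(0)=0$. Suppose that $\nabla f$ does not vanish on $|\zeta|=r$ and has winding number $1-n\kappa$ there, where $\kappa=0$ or $\kappa\ge2$. Then $f$ can be joined, through functions with the same properties and continuously in $C^3$, to a function fixed by the rotation of order $nq$ for some prime $q$.*

*Proof.* On the circle write $f_r+\frac irf_\theta=me^{i\alpha}$, with $m>0$. Then
$$\alpha(\theta+2\pi/n)=\alpha(\theta)-2\pi\kappa,\qquad\int_0^{2\pi}m\sin\alpha\,d\theta=0.$$
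Conversely, every such pair, with $m$ of period $2\pi/n$, comes from the function
$$\chi(|\zeta|)\big(rF(\theta)+(|\zeta|-r)\,m\cos\alpha\big).$$
Here $F$ is the primitive of $m\sin\alpha$ with mean zero, and $\chi$ is a cut-off around $r$. Two functions with the same pair can be joined linearly. So it suffices to deform the pair.

If $\kappa\ge2$, join $\alpha$ linearly to $\alpha_1=-n\kappa\theta$, and let $q$ be a prime factor of $\kappa$.

If $\kappa=0$, let $q=2$, and first perturb $f$ so that it is not constant on the circle. Then $\alpha$ takes values on both sides of some $j\pi$, $j\in\mathbb Z$. Translate $\alpha$ until its mean is $j\pi$. Then join it to $\alpha_1=j\pi+\sin2n\theta$ through nonconstant $2\pi/n$-periodic functions with that mean.

In both cases $\sin\alpha_t$ changes sign for every $t$. So there is a unique $c_t\in\mathbb R$ such that $m_t=e^{c_t\sin\alpha_t}$ satisfies $\int m_t\sin\alpha_t=0$, and $c_t$ is continuous in $t$. Join $m$ linearly to $m_0$, and then follow $(m_t,\alpha_t)$. The final pair has the required symmetry. $\square$
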